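# Hearing the smoothness of a Riemannian metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be a Hölder continuous Riemannian metric on a closed $n$-manifold, of Sobolev class $H^s$ with
$$s>s_*:=\frac12\Big(1+\sqrt{\frac{3n-5}{n-1}}\Big).$$
We show that $g$ is smooth in harmonic coordinates if and only if its heat trace has a complete expansion of the usual form. In particular, a $C^{3/2}$ metric isospectral to a smooth one is smooth. For $n\ge3$ the exponent $s_*$ cannot be lowered. We also prove, in every dimension, that isospectral sets with lower bounds on the Ricci curvature and the injectivity radius are $C^\infty$-compact.

**Contents.** 1 Introduction · 2 Resolvents · 3 Non-polynomial terms of the trace · 4 Main results

## 1 Introduction

Let $\Delta\geq0$ be the Laplacian of a smooth closed Riemannian manifold of dimension $n\ge2$. For every $m>0$, the heat trace $Z(t)=\operatorname{Tr}e^{-t\Delta}$ satisfies
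$$t^{n/2}Z(t)=\mathsf p_m(t)+O(t^m),\qquad 0<t\le1,\tag{1.1}$$
with a polynomial $\mathsf p_m$ of degree less than $m$. When (1.1) holds for all $m$, we say that $Z$ has a *complete expansion*.

The spectrum also makes sense for rough metrics. One can therefore ask whether a complete expansion forces smoothness, and whether a metric of finite regularity can be isospectral to a smooth one. Smith and Zworski [SZ16] and Smith [Smi19] settled the corresponding question for a bounded real potential over a smooth background: the expansion is complete exactly when the potential is smooth. For the metric itself we know of no earlier answer, even in the class $C^k$ with $k$ large.

A metric differs from a potential in three ways. It perturbs the principal part of the operator, so higher terms of the perturbation series gain no power of $t$. It is defined only up to diffeomorphism. Finally, the quadratic term, whose sign drives the argument in [SZ16], is indefinite.

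This article answers the question for Hölder metrics. The answer is positive above the Sobolev exponent $s_*$ (Theorem 4.1) and, for $n\ge3$, a complete expansion does not force smoothness below it (Theorem 4.3). One has $s_*=1$ for $n=2$, $s_*=(1+\sqrt2)/2$ for $n=3$, and $s_*<1.37$ always.

### 1.1 Heuristics for the threshold

In coordinates, write $\rho=\sqrt{\det g}$ and $a=\rho g^{-1}$. Then
$$\Delta=-\rho^{-1}\partial_ia^{ij}\partial_j,\qquad \det a=\rho^{n-2},$$
and the coordinates are harmonic when $\partial_ia^{ij}=0$. After zooming in at a point, $\rho=1+b_0$ and $a=I+b$ with $b_0,b$ small. In harmonic coordinates, to first order, $(\hat b_0,\hat b)(\xi)$ lies in
$$\mathcal N_\xi=\{(b_0,b):\ b\xi=0,\ \operatorname{tr}b=(n-2)b_0\}.$$
An element of $\mathcal N_\xi$ is determined by $b_0$ and by the trace-free part $b^\circ$ of $b$ on $\xi^\perp$. The quadratic part of $t^{n/2}Z(t)$ turns out to be a positive multiple of
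$$\int\Big(|\hat b_0|^2P(t\partial_t)+\tfrac12|\hat b^\circ|^2\Big)\int_0^1e^{-u(1-u)t|\xi|^2}du\,d\xi,\qquad P(z)=z^2-z-\frac{n-2}{2(n-1)}.\tag{1.2}$$
The roots of $P$ are $s_*$ and $1-s_*$.

Suppose that $|\hat b_0|^2\sim A|\xi|^{-n-2s}$ and $|\hat b^\circ|^2\sim A^\circ|\xi|^{-n-2s}$, with $s$ not an integer. Then (1.2) contains a term $t^s$ with coefficient proportional to $P(s)A+A^\circ/2$. For $s>s_*$ the two contributions have the same sign. For $s<s_*$ they can cancel.

*Remark 1.1.* Our method is taken from Singh's work [Sin23] on singular SPDEs with variable coefficients, which builds on Levi's parametrix. There the kernel is expanded around the operator with frozen coefficients. Odd corrections vanish by reflection and the other corrections gain a power, so each divergence is an explicit local expression in the frozen coefficients. We apply this scheme to the trace, with the rough part of the metric in the role of the noise.

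*Remark 1.2.* Formula (1.2) is known for smooth perturbations [BV90], and at integers $P$ appears in Gilkey's leading terms of the heat invariants [Gil88]. The idea of reading regularity from the quadratic term is from [SZ16]. Mollifying coefficients at a scale tied to the spectral parameter is standard in work on Weyl's law, see [BI03].

### 1.2 Isospectral sets and compactness

Osgood, Phillips and Sarnak [OPS88] proved that isospectral sets of closed surfaces are $C^\infty$-compact. In dimension three this is known within a conformal class [CY90], under a lower bound on the injectivity radius [And91], and under a lower bound on the Ricci curvature [BPP92]. In general dimension, Zhou [Zho97] proved it under a two-sided bound on the sectional curvature.

On an isospectral set, Zhou's hypothesis implies lower bounds on the Ricci curvature and the injectivity radius. Theorem 4.4 shows that these two lower bounds suffice.

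#### Structure of the article

Section 2 studies the resolvent near constant coefficients and collects facts on harmonic charts. Section 3 isolates the non-polynomial part of the trace, first for general metrics and then for metrics singular along a hypersurface. The theorems are stated and proved in Section 4.

#### Scope for generalisation

We do not treat the endpoint $s=s_*$, sharpness for $n=2$, or manifolds with boundary. The metrics of Theorem 4.3 are not claimed to be isospectral to smooth ones, so we leave open whether the full spectrum detects smoothness below $s_*$. We also do not obtain compactness without geometric assumptions.

## 2 Resolvents

Throughout, $\alpha\in(0,\frac12)$, $K=9n$ and $\theta=t\partial_t$. For an integer $N$ to be chosen later, set
$$\mathcal F(t)=t^{n/2}\operatorname{Tr}(1+t\Delta)^{-K},\qquad \mathsf D=(-t)^N\partial_t^N=(-1)^N\theta(\theta-1)\cdots(\theta-N+1).$$
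By min-max comparison with a smooth metric, $\mathcal F$ is bounded on $(0,1]$.

**Lemma 2.1.** (a) *If (1.1) holds and $N>m$, then $\mathsf D\mathcal F(t)=O(t^m)$.*

(b) *If $\mathcal F$ has an asymptotic expansion to all orders in nonnegative integer powers of $t$, then $Z$ has a complete expansion.*

*Proof.* (a) We have
$$\mathcal F(t)=\frac1{\Gamma(K)}\int_0^\infty\tau^{K-n/2}e^{-\tau}\,(t\tau)^{n/2}Z(t\tau)\,\frac{d\tau}\tau .$$
The contribution of $\mathsf p_m$ is a polynomial, which $\mathsf D$ annihilates. For the remainder, move the derivatives onto $\tau^{K-n/2}e^{-\tau}$. The range $t\tau\le 1$ gives $O(t^m)$ and the rest is exponentially small.

(b) The function $\mathcal F$ is holomorphic and bounded on $\{0<|t|\le1,\ |\arg t|\le7\pi/8\}$. Subtract its expansion up to order $L$. The difference is bounded on this sector and $O(t^L)$ on the positive axis. By Phragmén–Lindelöf it is $O(|t|^{L/7})$ for $|\arg t|\le3\pi/4$. Since $L$ is arbitrary, the expansion holds in this smaller sector. Insert it into
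$$Z(t)=\frac{\Gamma(K)\,t^{1-K}}{2\pi i}\int e^{t\mu}\operatorname{Tr}(\mu+\Delta)^{-K}d\mu,$$
where the contour bounds $\{|\mu|\ge1/t,\ |\arg\mu|\le3\pi/4\}$. ∎

### 2.1 Local traces

Let $B\subset\mathbb R^n$ be the open unit ball. Below, $\chi$ is a scalar function, while $\mathbf b=\operatorname{diag}(b_0,b)$ and $h$ take values in complex symmetric matrices with diagonal blocks of sizes $1$ and $n$. All are $C^\alpha$ and compactly supported in $B$.

Put $\rho=1+b_0$, $a=I+b$ and $\Delta_{\mathbf b}=-\rho^{-1}\partial_ia^{ij}\partial_j$. No relation between $\rho$ and $a$ is imposed. For $t=\hbar^2\le1$ and $k\ge K$, define
$$F^k_t(\chi;\mathbf b)=t^{n/2}\operatorname{Tr}\big(\chi(1+t\Delta_{\mathbf b})^{-k}\mathbf 1_B\big),\qquad\|f\|_*=\|f\|_\infty+\hbar^\alpha[f]_{C^\alpha}.$$
Primes on $F$ denote derivatives in $\mathbf b$.

**Lemma 2.2.** *There is $c_0>0$ such that $F=F^k_t(\chi;\cdot)$ is holomorphic on $\{\|\mathbf b\|_*<c_0\}$. Uniformly on this ball and in $t$,*
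$$|F|\lesssim\|\chi\|_2,\qquad|F'[h]|\lesssim\|\chi\|_2\|h\|_2,\qquad|F''[h,h]|\lesssim\|\chi\|_*\|h\|_2^2.$$

*Proof.* A dilation reduces us to $t=1$, with $B$ replaced by a larger ball. The norm $\|\cdot\|_*$ becomes the $C^\alpha$ norm, and $t^{n/2}$ compensates the change in a product of two $L^2$ norms.

Let $\mathsf d=(1,-i\nabla)^\top$, let $e$ be the projection onto the scalar block, and let $\Pi$ be the Fourier multiplier with symbol $\Pi(\eta)=(1,\eta)\otimes(1,\eta)/(1+|\eta|^2)$. Then
$$S:=\mathsf d\,(\rho-\partial_ia^{ij}\partial_j)^{-1}\mathsf d^*=\sum_{p\ge0}(-\Pi\mathbf b)^p\,\Pi,\qquad F=\operatorname{Tr}\big(\chi(Se\rho)^k\mathbf 1_B\big).\tag{2.1}$$

Let $1/q_j=1/2-j/(2n)$ for $0\le j<n$. Since $\Pi$ has order $0$, it is bounded on each $L^{q_j}$ and on $C^\alpha$. For small $c_0$ the series converges on all these spaces. Since $e\Pi$ has order $-1$, the operator $eS$ maps $L^{q_j}$ to $W^{1,q_j}$. This space embeds in $L^{q_{j+1}}$ for $j<n-1$, and in $C^\alpha$ for $j=n-1$. The same holds with $S^*$ in place of $S$.

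Call a *string* a product of factors $S$ separated by factors $e\rho$ or $e\rho\chi$, which may also occur at the ends. Strings are bounded on $L^2$. A string with at least $2n+2$ factors $S$ can be cut in the middle as $Y_1Y_2$, with $Y_1$ and $Y_2^*$ bounded from $L^2$ to $L^\infty$. Hence
$$\|fY_1\|_{\rm HS}+\|Y_2f\|_{\rm HS}\lesssim\|f\|_2.\tag{2.2}$$
A string containing $\chi$ costs one factor $\|\chi\|_*$. This gives holomorphy and the first bound.

Since $S'[h]=-ShS$, the derivatives of $F$ are finite sums of traces of $\chi X_1hX_2\mathbf 1_B$ and $\chi X_1hX_2hX_3\mathbf 1_B$. Here the $X_j$ are strings, and $h$ may be replaced by $eh$. Some $X_j$ has at least $K/3\ge2n+2$ factors $S$. So $\mathbf 1_BX_j\mathbf 1_B$ is trace class and the factors may be permuted cyclically.

For $F'$, apply (2.2) to the longer of the two strings between $\chi$ and $h$. For $F''$, absorb $\chi$ into a string and apply (2.2) to the longer of the two strings between the copies of $h$. ∎

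Since $\theta F^k=(n/2-k)F^k+kF^{k+1}$, the function
$$G_t:=\mathsf DF_t^K$$
is a linear combination of $F_t^K,\dots,F_t^{K+N}$. Lemma 2.2 therefore applies to $G_t$.

**Lemma 2.3.** *Let $\mathbf b$ be real with $\|\mathbf b\|_*<c_0$. Suppose that, on the $r$-neighbourhood of $\operatorname{supp}\chi$, the pair $(\rho,a)$ agrees with the coefficients of a closed manifold in some chart. Then, for $\hbar\le r$ and every $L$,*
$$t^{n/2}\operatorname{Tr}\big(\chi(1+t\Delta)^{-k}\big)=F_t^k(\chi;\mathbf b)+O\big((\hbar/r)^L\|\chi\|_\infty\big).$$

*Proof.* The Fourier transform of $(1+y^2)^{-k}$ is smooth away from $0$ and decays exponentially. So $(1+y^2)^{-k}=f_1+f_2$ with $f_1,f_2$ even, $\hat f_1$ supported in $[-cr/\hbar,cr/\hbar]$, and $\sup(1+y^2)^k|f_2|\lesssim(\hbar/r)^L$.

Waves have finite propagation speed for bounded measurable coefficients [Sik04]. For small $c$, the operators $f_1(\hbar\sqrt\Delta)$ and $f_1(\hbar\sqrt{\Delta_{\mathbf b}})$ therefore agree on functions supported in $\operatorname{supp}\chi$. The contribution of $f_2$ is controlled by the boundedness of $\mathcal F$ on the manifold and by (2.2) on $\mathbb R^n$. ∎

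### 2.2 Reflection symmetry

Write the Taylor series of $G_t$ as $\sum_pG_{t,p}(\chi;\mathbf b,\dots,\mathbf b)$, with $G_{t,p}$ symmetric and $p$-linear. For $\Lambda\ge1$, call $f$ *$\Lambda$-smooth* if $\|\partial^jf\|_\infty\lesssim_j\Lambda^{|j|}$ for all multi-indices $j$.

**Lemma 2.4.** *For smooth arguments,*
$$G_{t,p}(\chi;\mathbf b_1,\dots,\mathbf b_p)=\int\hat\chi(-\xi_1-\dots-\xi_p)\,\mathsf n_p(\hbar\xi)\big[\hat{\mathbf b}_1(\xi_1),\dots,\hat{\mathbf b}_p(\xi_p)\big]\frac{d\xi}{(2\pi)^{np}},\tag{2.3}$$
*where $\mathsf n_p$ and all its derivatives are bounded, and $|\mathsf n_p(\xi)|\lesssim|\xi|^{2N}$.*

*If one of $\chi,\mathbf b_1,\dots,\mathbf b_p$ is uniformly bounded and all the others are $\Lambda$-smooth, then $|G_{t,p}|\lesssim(\hbar\Lambda)^{2N}\Lambda^{np}$.*

*Proof.* By (2.1), the Taylor terms of $F^k$ have the form (2.3) with a multiplier $\mathsf m_p^k$. This multiplier is a finite sum of integrals
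$$\pm(2\pi)^{-n}\int\operatorname{tr}\big(\Pi(\eta+\zeta_1)c_1\,\Pi(\eta+\zeta_2)c_2\cdots\big)\,d\eta .$$
The $\zeta_j$ are partial sums of the $\xi_i$. The $c_j$ are block diagonal, and $k$ of them contain the factor $e$.

The symbol $e\Pi(\eta)$ and its derivatives are $O((1+|\eta|)^{-1})$. As $k>n$, Hölder's inequality shows that $\mathsf m_p^k$ is bounded with all derivatives. The same follows for $\mathsf n_p$, which is a linear combination of the $\mathsf m_p^k$.

The matrix $J_0=\operatorname{diag}(1,-I)$ commutes with the $c_j$, and $\Pi(-\eta)=J_0\Pi(\eta)J_0$. Hence $\mathsf m^K_p$ is even. On multipliers, $\theta$ acts as $\frac12\xi\cdot\nabla_\xi$, so $\mathsf D$ annihilates even polynomials of degree less than $2N$. This gives $|\mathsf n_p(\xi)|\lesssim|\xi|^{2N}$.

By Lemma 2.2 and Cauchy's estimates, $G_{t,p}$ is $L^2$-continuous in each argument. So (2.3) extends to one rough argument, whose Fourier transform is bounded. Integrate over the frequencies of the $p$ smooth arguments, using $\int|\xi|^j|\hat f|\lesssim\Lambda^{j+n}$ for $\Lambda$-smooth $f$ supported in $B$. ∎

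### 2.3 The quadratic term

For real $h\in L^2$, let
$$Q_t(h)=\int\mathsf n_2(\hbar\xi,-\hbar\xi)[\hat h(\xi),\hat h(-\xi)]\frac{d\xi}{(2\pi)^n}.$$
This is (2.3) with $p=2$ and $\chi=1$.

**Lemma 2.5.** (a) *For $\varphi\in C_c^\infty(B)$,*
$$|G_{t,2}(\varphi^2;h,h)-Q_t(\varphi h)|\lesssim\hbar\,\|\hat\varphi\|_1\,\big\||\xi|\hat\varphi\big\|_1\,\|h\|_2^2 .$$

(b) *If $\mathbf b\in L^2$ is real and $\hat{\mathbf b}(\xi)\in\mathcal N_\xi$ for almost every $\xi$, then*
$$Q_t(\mathbf b)=\int\Big(|\hat b_0|^2P(\theta)+\tfrac12|\hat b^\circ|^2\Big)\psi(t|\xi|^2)\,d\xi,\qquad\psi(y)=c\int_0^1\frac{(u(1-u)y)^N\,du}{(1+u(1-u)y)^{K+N-n/2}},$$
*with $c>0$. For $y>0$ one has $0<\psi(y)\lesssim\min(y^N,1)$ and $|y\psi'(y)|\lesssim\psi(y)$.*

*Proof.* (a) Both terms are integrals of $\hat\varphi(\zeta_1)\hat\varphi(\zeta_2)\hat h(\xi_1)\hat h(\xi_2)$ over $\zeta_1+\zeta_2+\xi_1+\xi_2=0$. The multiplier is $\mathsf n_2(\hbar\xi)$ in the first and $\mathsf n_2(\hbar\xi+\hbar\zeta)$ in the second. Use the Lipschitz bound on $\mathsf n_2$ and Cauchy–Schwarz.

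(b) Let $\mu=1/t$, $R=(\mu-\nabla\cdot\nabla)^{-1}$ and $V=\mu b_0-\partial_ib^{ij}\partial_j$. The quadratic part of $(\mu+\Delta_{\mathbf b})^{-1}$ is $RVRVR-RVRb_0$. After symmetrising in $\xi$, the integrand of its trace in Fourier variables is $-\frac12\partial_\mu(R_+R_-|v|^2)$, where
$$R_\pm=(\mu+|\eta\pm\xi/2|^2)^{-1},\qquad v=\mu\hat b_0+\eta^\top\hat b\,\eta .$$
Here we used $\hat b\xi=0$. So the quadratic part of $\operatorname{Tr}(\mu+\Delta_{\mathbf b})^{-K}$ is a positive multiple of $\iint(-\partial_\mu)^K(R_+R_-|v|^2)\,d\eta\,d\xi$.

Now write
$$R_+R_-=\int_0^1\!\!\int_0^\infty\tau\,e^{-\tau(\mu+|\eta+(u-1/2)\xi|^2+u(1-u)|\xi|^2)}d\tau\,du .$$
Shifting $\eta$ along $\xi$ does not change $v$. Put $E(\tau)=\int_0^1e^{-\tau u(1-u)|\xi|^2}du$. The Gaussian integral in $\eta$ gives a positive multiple of
$$\int_0^\infty\tau^{1-n/2}E\;(-\partial_\mu)^K\Big\{e^{-\mu\tau}\Big(\Big|\mu\hat b_0+\frac{\operatorname{tr}\hat b}{2\tau}\Big|^2+\frac{|\hat b|^2}{2\tau^2}\Big)\Big\}d\tau .$$

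Use $(-\partial_\mu)^K(\mu^je^{-\mu\tau})=(-\partial_\tau)^j(\tau^Ke^{-\mu\tau})$ and integrate by parts. With $\vartheta=\tau\partial_\tau-n/2$, the result is
$$\int_0^\infty\tau^{K-1-n/2}e^{-\mu\tau}\Big(|\hat b_0|^2\vartheta(\vartheta+1)+\operatorname{Re}(\overline{\hat b_0}\operatorname{tr}\hat b)\,\vartheta+\tfrac14|\operatorname{tr}\hat b|^2+\tfrac12|\hat b|^2\Big)E\,d\tau .$$
On $\mathcal N_\xi$ we have $\operatorname{tr}\hat b=(n-2)\hat b_0$ and $|\hat b|^2=|\hat b^\circ|^2+\frac{(n-2)^2}{n-1}|\hat b_0|^2$. The bracket therefore equals $|\hat b_0|^2P(\tau\partial_\tau)+\frac12|\hat b^\circ|^2$.

Multiplying by $\mu^{K-n/2}$ and integrating in $\tau$ gives a positive multiple of
$$\Big(|\hat b_0|^2P(\theta)+\tfrac12|\hat b^\circ|^2\Big)\int_0^1\big(1+u(1-u)t|\xi|^2\big)^{n/2-K}du .$$
It remains to apply $\mathsf D$, which commutes with $\theta$. ∎

### 2.4 Harmonic charts

A $C^\alpha$ metric has harmonic charts around every point. These charts are $C^{1,\alpha}$, and the metric is $C^\alpha$ in them. Isometries between such metrics are $C^{1,\alpha}$ diffeomorphisms. See [Tay06] for these facts.

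We write $f_\Lambda$ for the convolution of $f$, at scale $1/\Lambda$, with a fixed test function that has integral one and sufficiently many vanishing moments. We freely use that a smooth function of bounded $H^\sigma_{\rm loc}$ functions is in $H^\sigma_{\rm loc}$.

**Lemma 2.6.** *Let $g$ be of class $C^\alpha\cap H^s$ on an open subset of $\mathbb R^n$, and let $\sigma<s$. Then harmonic functions are in $H^{\sigma+1}_{\rm loc}$, and $g$ is in $H^\sigma_{\rm loc}$ in every harmonic chart.*

*Proof.* We use the following criterion. A bounded function $f$ lies in $H^\sigma_{\rm loc}$ for all $\sigma<s$ if and only if, locally and for all $\sigma<s$, there are $\Lambda$-smooth functions $f^\Lambda$ with $\|f-f^\Lambda\|_2\lesssim\Lambda^{-\sigma}$. For one direction, take $f^\Lambda=f_\Lambda$. For the other, interpolate $f^{2\Lambda}-f^\Lambda$ between $L^2$ and $H^k$ with $k$ large, and sum over dyadic $\Lambda$.

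Let $u$ be harmonic. On a ball, solve $\partial_ia_\Lambda^{ij}\partial_ju^\Lambda=0$ with the boundary values of $u$. The energy estimate gives
$$\|\nabla u-\nabla u^\Lambda\|_2\lesssim\|a-a_\Lambda\|_2\|\nabla u\|_\infty\lesssim\Lambda^{-s}.$$
By Schauder estimates, $\nabla u^\Lambda$ is uniformly bounded on smaller balls. Interior estimates on balls of radius $1/\Lambda$ then show that it is $\Lambda$-smooth there. The criterion gives the first claim.

Now let $u=(u^1,\dots,u^n)$ be a harmonic chart. The inverse metric in this chart has entries $f\circ u^{-1}$, where $f=g^{ij}\partial_iu^k\partial_ju^l$ satisfies the criterion. For large $\Lambda$, the maps $u_\Lambda$ are locally uniformly bi-Lipschitz with $\Lambda$-smooth derivative. So $f^\Lambda\circ u_\Lambda^{-1}$ is $\Lambda$-smooth. Moreover,
$$|f\circ u^{-1}-f^\Lambda\circ u_\Lambda^{-1}|\circ u\lesssim|f-f^\Lambda|+\Lambda|u-u_\Lambda|,$$
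and the right side is $O(\Lambda^{-\sigma})$ in $L^2$ by the first claim. ∎

## 3 Non-polynomial terms of the trace

In Sections 3.1 and 3.2 we fix $s_*<s<m$ and work under the following assumption.

**Assumption 3.1.** There are $J$ harmonic charts $x^\nu$ onto the ball $B_4\subset\mathbb R^n$ such that the preimages of $B_1$ cover $M$. In each chart, $g,g^{-1}\in C^\alpha(\bar B_4)$ and $g\in H^s_{\rm loc}(B_4)$. The expansion (1.1) holds for this $m$.

Implicit constants depend only on $n,\alpha,s,m,J$, on these norms of $g$ and $g^{-1}$, and on the constants in (1.1). The same is true of Lemma 2.6 applied to the transition maps, since these are uniformly bi-Lipschitz and are used only on balls of controlled size.

### 3.1 Freezing the metric

For large $\lambda$, put
$$\delta=\frac{\alpha}{16m},\qquad r=\lambda^{-1/2},\qquad\Lambda=\lambda^{1-\delta},\qquad\Lambda'=\lambda^{1-\delta/2},\qquad L=2m+n+1.$$
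These choices give
$$r^\alpha\Lambda^{-2s}\le\lambda^{-2s-3\alpha/8}.\tag{3.1}$$

Take $\chi_\circ\in C_c^\infty(B_3;[0,1])$ equal to $1$ on $B_2$, and set $\chi_\nu=\chi_\circ(x^\nu)/\sum_{\nu'}\chi_\circ(x^{\nu'})$. In chart $\nu$, the function $\chi_\nu$ is Lipschitz and is at least $1/J$ on $B_2$. By Lemma 2.6 it lies in $H^{s+1/2}$.

In each chart, take $\varphi_\beta(x)=\varphi_\circ(x/r-\beta)$ for $\beta\in\mathbb Z^n$, with $\varphi_\circ\in C_c^\infty$ and $\sum_\beta\varphi_\beta^2=1$. A *cell* is a pair $(\nu,\beta)$ with $\varphi_\beta\chi_\nu\not\equiv0$. There are $O(r^{-n})$ cells.

For a given cell, write $\varphi=\varphi_\beta$, $w=\chi_\nu(r\beta)\geq 0$ and $\mathbf c=\operatorname{diag}(\rho,a)$. Mollify in the chart. Then make an affine change of coordinates that sends $r\beta$ to $0$ and makes $g(0)=I$. This change acts linearly on $\mathbf c$, preserves harmonicity and alters norms by bounded factors.

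Let $\tilde\varphi$ be a cutoff at scale $r$ that equals $1$ on the $r$-neighbourhood of $\operatorname{supp}\varphi$. Set
$$\mathbf b^\flat=\tilde\varphi\,(\mathbf c_\Lambda-I),\qquad h=\tilde\varphi\,(\mathbf c-\mathbf c_\Lambda).$$
Then $\mathbf b^\flat$ is $\Lambda$-smooth, and for $\hbar\le\lambda^{-1}$,
$$\|\mathbf b^\flat\|_*+\|h\|_*\lesssim r^\alpha,\qquad\sum_{\rm cells}\|h\|_2^2\lesssim\Lambda^{-2s}.\tag{3.2}$$

Define $\mathbf k$ by letting $\hat{\mathbf k}(\xi)$ be the orthogonal projection of $\mathbf 1_{|\xi|\ge\Lambda'}\widehat{\varphi h}(\xi)$ onto $\mathcal N_\xi$.

**Lemma 3.2.** *One has $\|\mathbf 1_{|\xi|\ge\Lambda'}\widehat{\varphi h}-\hat{\mathbf k}\|_2\lesssim r^\alpha\|h\|_2+\lambda^{-L}$.*

*Proof.* The distance from $(b_0,b)$ to $\mathcal N_\xi$ is at most a constant times
$$|b\xi|/|\xi|+|\operatorname{tr}b-(n-2)b_0|.$$
Both $a$ and $a_\Lambda$ are divergence free, so $\partial_i(\varphi h^{ij})=(\partial_i\varphi)h^{ij}$. The first term thus contributes $(r\Lambda')^{-1}\|h\|_2\le r^\alpha\|h\|_2$.

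For the second term, let $\Xi(\mathbf c)=\log\det a-(n-2)\log\rho$, which vanishes for a metric. By (3.2), on $\operatorname{supp}\varphi$,
$$\textstyle\sum_ih^{ii}-(n-2)h_0=-\Xi(I+\mathbf b^\flat)+O(r^\alpha|h|).$$
The function $\varphi\,\Xi(I+\mathbf b^\flat)$ is $\Lambda$-smooth, so its frequencies above $\Lambda'$ contribute $O(\lambda^{-L})$. ∎

Define the nonnegative functions
$$\Phi_0(t)=\sum_{\rm cells}w\int\psi(t|\xi|^2)|\hat k_0|^2d\xi,\qquad\Phi_1(t)=\frac12\sum_{\rm cells}w\int\psi(t|\xi|^2)|\hat k^\circ|^2d\xi .$$

**Proposition 3.3.** *If $N$ is large enough, then for all $t\le\lambda^{-2}$,*
$$\mathsf D\mathcal F(t)=P(\theta)\Phi_0(t)+\Phi_1(t)+O(\lambda^{-2s-3\alpha/8}).$$

*Proof.* In each cell, put $\chi=\varphi^2\chi_\nu$ and $\chi^\flat=\varphi^2(\chi_\nu)_\Lambda$. By Lemma 2.3,
$$\mathsf D\mathcal F(t)=\sum_{\rm cells}G_t(\chi;\mathbf b^\flat+h)+O(\lambda^{-L}).$$
Taylor's formula splits each summand as
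$$G_t(\chi;\mathbf b^\flat)+G_t'(\chi^\flat;\mathbf b^\flat)[h]+G_t'(\chi-\chi^\flat;\mathbf b^\flat)[h]+\int_0^1(1-\sigma)\,G_t''(\chi;\mathbf b^\flat+\sigma h)[h,h]\,d\sigma .$$

*The first two terms.* Expand them in powers of $\mathbf b^\flat$. By Lemma 2.2, Cauchy's estimates and (3.2), the orders $p\ge p_0$ contribute $O(r^{\alpha p_0})$. This is $O(\lambda^{-L})$ for some $p_0$ independent of $N$. Each remaining order has only one argument that is not $\Lambda$-smooth. By Lemma 2.4 it is $O(\lambda^{-2\delta N+np_0})$. Choose $N>m$ with $\delta N\ge L+np_0$. Then both terms are $O(\lambda^{-L})$.

*The third term.* It is $O(\|\chi-\chi^\flat\|_2\|h\|_2)$. Since $\chi_\nu\in H^{s+1/2}$, its sum over the cells is $O(\Lambda^{-2s-1/2})$, which is $O(r^\alpha\Lambda^{-2s})$.

*The fourth term.* We make four replacements, each at a cost $O(r^\alpha\|h\|_2^2+\lambda^{-L})$.

1. By Lemma 2.2, the Schwarz lemma and (3.2), replace the term by $G_{t,2}(\chi;h,h)$.
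2. Since $\|\chi-w\varphi^2\|_*\lesssim r^\alpha$, replace this by $wG_{t,2}(\varphi^2;h,h)$.
3. By Lemma 2.5(a) and $\hbar/r\le r$, replace this by $wQ_t(\varphi h)$.
4. Replace this by $wQ_t(\mathbf k)$. For $|\xi|<\Lambda'$ the multiplier is $O(\lambda^{-\delta N})$. For $|\xi|\ge\Lambda'$ it is bounded, and Lemma 3.2 applies.

Now sum over the cells, using Lemma 2.5(b), (3.1) and (3.2). ∎

### 3.2 Gain of regularity

**Proposition 3.4.** *Let $\epsilon_0=\min(3\alpha/8,\,2(m-s))$ and $\epsilon=\frac12\epsilon_0(1-s_*/s)$. Then Assumption 3.1 holds with $s$ replaced by any $s'<s+\epsilon$.*

*Proof.* By Lemma 2.1(a) and Proposition 3.3,
$$P(\theta)\Phi_0+\Phi_1=O(\lambda^{-2s-\epsilon_0})\qquad\text{for }t\le\lambda^{-2}.\tag{3.3}$$

We also need an a priori bound. Leibniz' rule and interpolation give
$$\sum_\beta\|\varphi_\beta f\|_{H^s}^2\lesssim\|f\|_{H^s}^2+r^{-2s}\|f\|_2^2 .$$
As $r\Lambda\ge1$, it follows that $\sum_{\rm cells}\|\varphi h\|_{H^s}^2\lesssim1$. Since $\psi(y)+|y\psi'(y)|\lesssim y^s$, we obtain
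$$\Phi_0(t)+|\theta\Phi_0(t)|\lesssim t^s.\tag{3.4}$$

Write $t=y\lambda^{-2}$ and let $\omega(y)=y^{-s_*}-y^{s_*-1}$. This function is positive on $(0,1)$, vanishes at $1$, and satisfies $P(-y\partial_y)\omega=0$. Integrate (3.3) against $\omega\,dy/y$ over $[y_1,1]$. Integrating by parts, and using (3.4) at $y_1$, we find
$$(2s_*-1)\Phi_0(\lambda^{-2})+\int_{y_1}^1\omega(y)\Phi_1(y\lambda^{-2})\frac{dy}y\lesssim\lambda^{-2s}y_1^{-s_*}\big(\lambda^{-\epsilon_0}+y_1^s\big).$$
With $y_1=\lambda^{-\epsilon_0/s}$, the right side is $O(\lambda^{-2s-2\epsilon})$.

Both terms on the left are nonnegative, $\psi$ is strictly positive, and $|\hat{\mathbf k}|^2\lesssim|\hat k_0|^2+|\hat k^\circ|^2$. Together with Lemma 3.2, this gives for every fixed $C$
$$\sum_{\rm cells}w\int_{\lambda/C\le|\xi|\le C\lambda}|\widehat{\varphi h}|^2d\xi\lesssim\lambda^{-2s-2\epsilon}.\tag{3.5}$$

Return to the coordinates of chart $\nu$. Let $T_\lambda$ be a smooth Littlewood–Paley projection to frequencies of size $\lambda$. Take $\zeta\in C_c^\infty(B_2)$ and put $f=\zeta(\mathbf c-\mathbf c_\Lambda)$. Since $\sum_\beta|\varphi_\beta(x)-\varphi_\beta(x')|^2\lesssim|x-x'|^2/r^2$, commuting $T_\lambda$ with the $\varphi_\beta$ gives
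$$\|T_\lambda f\|_2^2=\sum_\beta\|\varphi_\beta T_\lambda f\|_2^2\lesssim\sum_\beta\|T_\lambda(\varphi_\beta f)\|_2^2+(\lambda r)^{-2}\Lambda^{-2s}.$$
In each term, replace $\zeta$ by $\zeta(r\beta)$, at a total cost $O(r^2\Lambda^{-2s})$. The cells that remain have $w\ge1/J$, so (3.5) applies to them.

Finally, $T_\lambda(\zeta\mathbf c_\Lambda)=O(\lambda^{-L})$ in $L^2$ by $\Lambda$-smoothness. Hence $\|T_\lambda(\zeta\mathbf c)\|_2\lesssim\lambda^{-s-\epsilon}$. So $g=\rho a^{-1}$ lies in $H^{s'}_{\rm loc}(B_2)$ for all $s'<s+\epsilon$, in every chart. The preimages of $B_1$ cover $M$, so Lemma 2.6 extends this to $B_4$. ∎

### 3.3 Metrics singular along a hypersurface

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. On $\mathbb T^n$, with coordinates $(x,y_2,\dots,y_n)$, consider
$$g=e^{2f}dx^2+\sum_{i=2}^ne^{2f_i}dy_i^2,\qquad f_i=f_i(x),\quad f=\sum_{i=2}^nf_i .\tag{3.6}$$
Then $\rho=e^{2f}$ and $a=\operatorname{diag}(1,a_2,\dots,a_n)$ with $a_i=e^{2f-2f_i}$. So the coordinates are harmonic.

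Fix an irrational $\gamma\in(0,1)$. Assume that $\mathbf c=(\rho,a_2,\dots,a_n)$ is smooth away from $x=0$ and equals $\mathbf C(|x|^\gamma)$ near $0$, with $\mathbf C$ smooth.

We write $[\varepsilon^j]$ for the $j$-th Taylor coefficient at $\varepsilon=0$. We write $\mathrm{f.p.}\!\int_{\mathbb R}$ for the constant term in the expansion of $\int_{-R}^R$ as $R\to\infty$. The next lemma is a simple case of the singular asymptotics of Brüning and Seeley [BS85].

**Lemma 3.5.** *Let $H$ be smooth and let $\pi_0$ be a probability measure on $[-1,1]$. As $\sigma\downarrow0$,*
$$\int_{\mathbb T}H\Big(\int\mathbf c(x+\sigma y)\,\pi_0(dy)\Big)dx\sim\sum_{k\ge0}A_k\sigma^k+\sum_{j\ge1}\sigma^{1+j\gamma}\,\mathrm{f.p.}\!\int_{\mathbb R}\Theta_j ,$$
*where $\Theta_j(x)=[\varepsilon^j]\,H\big(\int\mathbf C(\varepsilon|x+y|^\gamma)\pi_0(dy)\big)$.*

*Each coefficient and remainder is bounded in terms of finitely many derivatives of $H$, uniformly in $\pi_0$. Reflecting $\pi_0$ multiplies $A_k$ by $(-1)^k$.*

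*Proof.* For $|x|\ge\sigma^{1/2}$, expand the integrand in $\sigma$. The remainder of order $k$ is $O(\sigma^{k/2})$. Near $0$, the $k$-th coefficient has the form $x^{-k}\phi_k(|x|^\gamma)$ with $\phi_k$ smooth. Let $\phi_{k,j}$ be the Taylor coefficients of $\phi_k$. Then $\phi_{k,0}=0$ for $k\ge1$. Define $A_k$ as the finite part of the integral of the $k$-th coefficient. It has the stated parity.

For $|x|\le\sigma^{1/2}$, rescale $x$ by $\sigma$ and expand in $\varepsilon=\sigma^\gamma$. The remainder of order $j$ is $O(\sigma^{j\gamma/2})$. Moreover, $\Theta_j(x)\sim\sum_k\phi_{k,j}\,x^{-k}|x|^{j\gamma}$ as $|x|\to\infty$.

Besides the finite parts, the two regions produce the boundary terms
$$\pm\,\phi_{k,j}\,\frac{1+(-1)^k}{1+j\gamma-k}\,\sigma^{(1+j\gamma+k)/2},$$
with opposite signs, so these cancel. No denominator vanishes, because $\gamma$ is irrational and the term $(k,j)=(1,0)$ is absent. ∎

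Let $W$ be $\sqrt2$ times a standard Brownian bridge on $[0,1]$.

**Proposition 3.6.** *Let $z_j=(1+j\gamma)/2$ and $H_z(\mathbf c)=\rho^{n/2-z}\prod_ia_i^{-1/2}$. Then*
$$\mathcal F(t)\sim\sum_{k\ge0}\mathsf a_kt^k+\sum_{j\ge1}\kappa_jt^{z_j}.$$
*Here $\kappa_j$ is a positive constant, independent of $\mathbf c$, times*
$$\mathbb E\ \mathrm{f.p.}\!\int_{\mathbb R}[\varepsilon^j]\,H_{z_j}\Big(\int_0^1\mathbf C(\varepsilon|x+W_u|^\gamma)\,du\Big)dx .\tag{3.7}$$

*Proof.* For $\eta\in\mathbb Z^{n-1}$, let $\mathcal H_\eta=-\partial_x^2+\mu\rho+\sum_i\eta_i^2a_i$. Separation of variables gives
$$\operatorname{Tr}(\mu+\Delta)^{-K}=\sum_\eta\frac{(-\partial_\mu)^{K-1}}{\Gamma(K)}\operatorname{Tr}(\mathcal H_\eta^{-1}\rho)=\frac1{\Gamma(K)}\sum_\eta\int_0^\infty(-\partial_\mu)^K\operatorname{Tr}e^{-\tau\mathcal H_\eta}\frac{d\tau}\tau .$$
Apply the Feynman–Kac formula on $\mathbb T$ and Poisson summation in $\eta$. Winding paths and nonzero dual frequencies carry a factor $e^{-c/\tau-c\mu\tau}$, so they contribute $O(\mu^{-\infty})$.

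Setting $\mu=1/t$ and rescaling $\tau$, we obtain
$$\mathcal F(t)=c_1\int_0^\infty\tau^{K-1-n/2}\,\mathbb E\int_{\mathbb T}\bar\rho^Ke^{-\tau\bar\rho}\prod_i\bar a_i^{-1/2}\,dx\,d\tau+O(t^\infty).$$
Here $c_1>0$ and $\bar{\mathbf c}=\int_0^1\mathbf c(x+\sqrt{t\tau}\,W_u)\,du$.

Apply Lemma 3.5 with $\sigma=\sqrt{t\tau}\,\|W\|_\infty$ and with $\pi_0$ the occupation measure of $W/\|W\|_\infty$. The remainder bounds hold trivially when $\sigma$ is not small. They are integrable, because $\|W\|_\infty$ has all moments and the derivatives of $\rho^Ke^{-\tau\rho}$ decay exponentially in $\tau$.

Odd integer powers of $\sigma$ vanish in expectation, since $-W$ has the law of $W$. Finally,
$$\int_0^\infty\tau^{K-1-n/2+z}\rho^Ke^{-\tau\rho}d\tau=\Gamma(K-n/2+z)\,\rho^{n/2-z},$$
which gives (3.7). ∎

## 4 Main results

**Theorem 4.1.** *Let $g$ be a Riemannian metric of class $C^\alpha\cap H^s$ on a closed manifold $M$ of dimension $n\ge2$, where $\alpha>0$ and $s>s_*$.*

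1. *If (1.1) holds for some real $m$, then $g$ is in $H^\sigma_{\rm loc}$ in every harmonic chart, for all $\sigma<m$.*
2. *The heat trace has a complete expansion if and only if $(M,g)$ is isometric to a smooth Riemannian manifold.*

*Proof.* We may assume $\alpha<\frac12$. If $m\le s$, the first claim is Lemma 2.6. Otherwise, after lowering $s$ slightly, Lemma 2.6 gives Assumption 3.1. The gain $\epsilon$ in Proposition 3.4 is a positive continuous function of $s\in(s_*,m)$. So finitely many applications reach any $\sigma<m$, and Lemma 2.6 transfers the conclusion to all harmonic charts.

If the expansion is complete, then $g$ is smooth in every harmonic chart. The transition maps are harmonic for smooth metrics, hence smooth. The harmonic charts therefore form a smooth atlas in which $g$ is smooth. The converse is the classical heat expansion [Gil95]. ∎

**Corollary 4.2.** *Let $g$ be a metric of class $C^{3/2}$ on a closed manifold. If $g$ is isospectral to a smooth closed Riemannian manifold, then $g$ is smooth in harmonic coordinates. In particular, this applies to $C^{1,1}$ and $C^2$ metrics.*

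*Proof.* We have $s_*<3/2$, and $C^{3/2}\subset H^s$ for $s<3/2$. The two manifolds have the same heat trace, and hence the same dimension. ∎

**Theorem 4.3.** *Let $n\ge3$ and $s<s_*$. There is a Hölder continuous metric of class $H^s$ on $\mathbb T^n$ whose heat trace has a complete expansion, but which is not isometric to a smooth Riemannian manifold.*

*Proof.* Choose an irrational $\gamma$ so close to $s_*-\frac12$ from below that
$$s<z_2=\gamma+\tfrac12<s_*<z_3 .$$
Then $P(z_2)<0$, and $P(z_j)>0$ for $j\ge3$. Take a metric (3.6) that is smooth away from $x=0$ and satisfies, near $0$,
$$f_2=\phi(|x|^\gamma)+c|x|^\gamma,\qquad f_3=\phi(|x|^\gamma)-c|x|^\gamma,\qquad f_i=\phi(|x|^\gamma)\quad(i\ge4).$$
Here $\phi$ is smooth with Taylor series $\varepsilon+\sum_{j\ge2}\phi_j\varepsilon^j$, and $c,\phi_2,\phi_3,\dots$ are to be chosen.

This metric is in $C^\gamma\cap H^s$. It is not Lipschitz in harmonic coordinates, so it is not isometric to a smooth metric. By Proposition 3.6 and Lemma 2.1(b), it suffices to make every $\kappa_j$ vanish.

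For $\beta,\beta'\in\{\gamma,2\gamma,\dots\}$ we have
$$\mathrm{f.p.}\!\int|x+y|^\beta dx=0,\qquad\mathrm{f.p.}\!\int|x+y|^\beta|x+y'|^{\beta'}dx=\frac{\ell(\beta)\ell(\beta')}{\ell(\beta+\beta'+1)}\,|y-y'|^{1+\beta+\beta'}.\tag{4.1}$$
Here $\ell(\beta)=-2\Gamma(\beta+1)\sin(\pi\beta/2)$, so that $|x|^\beta$ has Fourier transform $\ell(\beta)|\xi|^{-\beta-1}$. The second identity is the analytic continuation of the Riesz composition formula. Its constant is finite and nonzero because $\gamma$ is irrational.

Expand $H_z$ in (3.7) around $\mathbf C(0)=(1,\dots,1)$. By the first identity in (4.1), the linear term contributes nothing. Hence $\kappa_1=0$, and $\kappa_j$ depends only on $c,\phi_2,\dots,\phi_{j-1}$.

The quadratic term of $H_z$ in the direction $(b_0,b_2,\dots,b_n)$ is
$$q_z=\tfrac12\Big(\big(\tfrac n2-z\big)b_0-\tfrac12\sum b_i\Big)^2-\tfrac12\big(\tfrac n2-z\big)b_0^2+\tfrac14\sum b_i^2 .$$
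When $\sum b_i=(n-2)b_0$, this equals $\frac12P(z)b_0^2+\frac14|b^\circ|^2$. We have $\mathbf C'(0)=\mathbf e+c\,\mathbf e^\circ$, where
$$\mathbf e=(2n-2,\,2n-4,\dots,2n-4),\qquad\mathbf e^\circ=(0,-2,2,0,\dots,0).$$
Thus $\kappa_2$ is a multiple of
$$q_{z_2}(\mathbf e+c\,\mathbf e^\circ)=2(n-1)^2P(z_2)+2c^2 .$$
It vanishes for $c=(n-1)\sqrt{-P(z_2)}$.

Now let $j\ge3$. The number $\phi_{j-1}$ enters $[\varepsilon^{j-1}]\mathbf C$ as $\phi_{j-1}\mathbf e$. It affects $\kappa_j$ only through the pairing of this term with $\mathbf C'(0)$ in $q_{z_j}$. So $\kappa_j$ is affine in $\phi_{j-1}$. By (4.1), its slope is a nonzero multiple of
$$P(z_j)\;\mathbb E\int_0^1\!\!\int_0^1|W_u-W_{u'}|^{2z_j}du\,du'\neq0 .$$
We can therefore choose $\phi_2,\phi_3,\dots$ in turn so that $\kappa_3,\kappa_4,\dots$ vanish. Borel's lemma provides a smooth $\phi$ with these Taylor coefficients. ∎

**Theorem 4.4.** *Let $n\ge2$, $\kappa\in\mathbb R$ and $i_0>0$. Consider the smooth closed Riemannian $n$-manifolds with a given spectrum, with $\operatorname{Ric}\ge-\kappa$, and with injectivity radius at least $i_0$. Their isometry classes form a compact set in the $C^\infty$ topology.*

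*Proof.* Fix $p>2n$. By the theorem of Anderson and Cheeger [AC92], the two lower bounds give harmonic charts on balls of uniform radius, in which $g$ is uniformly elliptic and uniformly bounded in $W^{1,p}$. The volume is a spectral invariant, so a bounded number of these charts covers the manifold. After rescaling the coordinates we obtain an atlas as in Assumption 3.1, with uniform bounds on $g,g^{-1}$ in $C^\alpha$ and on $\partial g$ in $L^4$.

We first prove a uniform $H^2$ bound. The coefficient of $t^2$ in (1.1) is a fixed positive multiple of the following integral, see [Gil95]:
$$\int\big(5R^2-2|\mathrm{Ric}|^2+2|\mathrm{Rm}|^2\big)=\int\big(3R^2+6|\mathrm{Ric}|^2+2\mathcal G\big).\tag{4.2}$$
Here $R$ is the scalar curvature and
$$\mathcal G=|\mathrm{Rm}|^2-4|\mathrm{Ric}|^2+R^2=\tfrac14\,\delta^{ijkl}_{i'j'k'l'}R_{ij}{}^{i'j'}R_{kl}{}^{k'l'},$$
with $\delta$ the generalised Kronecker symbol.

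In chart $\nu$, write one curvature factor as $d\Gamma+\Gamma\wedge\Gamma$, where $\Gamma$ is the connection form, and integrate by parts. The derivative falling on the other curvature factor is antisymmetrised. By the second Bianchi identity it is $O(|\partial g||\mathrm{Rm}|)$. Hence
$$\Big|\int\chi_\nu\,\mathcal G\Big|\lesssim\int_{B_3}\big(|\partial g|+|\partial g|^2\big)|\mathrm{Rm}|\lesssim\|\mathrm{Rm}\|_{L^2(M)} .$$

In harmonic coordinates, $g^{ij}\partial_i\partial_jg_{kl}=-2\,\mathrm{Ric}_{kl}+O(|\partial g|^2)$. Interior elliptic estimates therefore bound the local $H^2$ norms of $g$, and hence $\|\mathrm{Rm}\|_2$, by $C(1+\|\mathrm{Ric}\|_2)$. Since (4.2) is fixed by the spectrum,
$$\|\mathrm{Ric}\|_2^2\lesssim1+\|\mathrm{Ric}\|_2 .$$
So Assumption 3.1 holds with $s=2>s_*$ and uniform constants.

All the manifolds have the same heat trace, so the constants in (1.1) are uniform for every $m$. Iterating Proposition 3.4 gives uniform bounds on $g$ in $H^\sigma_{\rm loc}(B_4)$ for every $\sigma$. Thus the curvature and all its covariant derivatives are uniformly bounded.

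By the Cheeger–Gromov theorem, every sequence has a subsequence that converges smoothly up to diffeomorphisms. The spectrum and both lower bounds pass to the limit. ∎
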